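\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{assuW}{Assumption W}
\newtheorem*{assuLS}{Assumption LS}
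\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The limit of the log-Sobolev constant\\
for mean-field Langevin particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the large-$N$ limit of the optimal log-Sobolev constant of a mean-field Gibbs measure. Suppose that the free energy has a single minimizer. Over exchangeable laws, the limit is the Polyak--\L ojasiewicz constant of the free energy, which is the value conjectured by Delgadino, Gvalani, Pavliotis and Smith. Over all laws, it is the Polyak--\L ojasiewicz constant of a multi-species free energy. The two limits are positive simultaneously, but their ratio can be arbitrarily large, so the conjecture fails in its literal form. The results cover all Lipschitz potentials on the torus and a class of interactions of quadratic growth on Euclidean space. For the subcritical XY model both limits equal $1-J/2$.
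\end{abstract}

\tableofcontents

\section{Introduction}

We are interested in the speed at which the particle system
\begin{equation}\label{eq:sde}
\dd X^i_t=-\nabla V(X^i_t)\dd t-\frac1N\sum_{j\in[N]}\nabla_1W(X^i_t,X^j_t)\dd t+\sqrt2\dd B^i_t,\qquad i\in[N],
\end{equation}
reaches equilibrium when $N$ is large. The particles live in $\X=\T^d$ or $\R^d$, and $W$ is symmetric. Write $\mu_{\bm x}=\frac1N\sum_i\delta_{x^i}$, and let $\la\cdot,\cdot\ra$ pair functions with measures. The invariant law is
\[
m^N_*(\dd\bm x)\propto\exp\Bigl(-N\la V,\mu_{\bm x}\ra-\frac N2\la W,\mu_{\bm x}^{\otimes2}\ra\Bigr)\dd\bm x .
\]
The best exponential rate of decay of the relative entropy is $2\lambda_N$, where
\[
\lambda_N=\inf_{\nu^N\ne m^N_*}\frac{I(\nu^N|m^N_*)}{2H(\nu^N|m^N_*)}
\]
is the log-Sobolev constant. Here $H(\nu|\mu)=\int\log\frac\nu\mu\dd\nu$ and $I(\nu|\mu)=\int|\nabla\log\frac\nu\mu|^2\dd\nu$. The dynamics preserves exchangeability. The rate for exchangeable initial data is therefore $2\lambda_N^\sym$, where $\lambda^\sym_N\geqslant\lambda_N$ is the same infimum taken over symmetric laws.

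The mean-field limit of \eqref{eq:sde} is the Wasserstein gradient flow of the free energy
\[
\F(\nu)=\int\nu\log\nu+\la V,\nu\ra+\frac12\la W,\nu^{\otimes2}\ra .
\]
Its dissipation is $I(\nu|\Pi[\nu])$, where $\Pi[\nu](\dd x)\propto\exp(-V(x)-\la W(x,\cdot),\nu\ra)\dd x$. The counterpart of $\lambda_N$ is the Polyak--\L ojasiewicz (P\L) constant
\[
\lambda=\inf_{\nu:\,\F(\nu)>\inf\F}\frac{I(\nu|\Pi[\nu])}{2(\F(\nu)-\inf\F)} .
\]
Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} proved that $\limsup\lambda_N\leqslant\lambda$ and conjectured that $\lambda_N\to\lambda$. Chewi and Stromme \cite{CS} established a finite-dimensional analogue, for low-temperature Gibbs measures with a unique minimizer.

Lower bounds on $\lambda_N$ that are uniform in $N$ were first obtained for convex potentials \cite{Malrieu} and weak interactions \cite{GLWZ}, and later for flat-convex energies \cite{WangFlat,CNZ}. Bauerschmidt and Bodineau \cite{BB} introduced a two-scale decomposition, and Bauerschmidt, Bodineau and Dagallier \cite{BBD} derived from it a criterion on a projected free energy.

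Two works come closest to the conjecture. Wang \cite[Theorem~5]{Wang} assumed $\lambda>0$ together with a coercivity condition on $\F$. For symmetric laws he obtained a \emph{defective} log-Sobolev inequality, with constant $(1-\varepsilon)\lambda-o(1)$ and an additive defect of order $1/\varepsilon$. Monmarch\'e \cite{Mon} proved that $\lambda>0$ and uniqueness of the minimizer imply $\liminf\lambda_N>0$, for energies whose non-convex part depends on finitely many moments. He also showed by an example that uniqueness cannot be dropped. Neither work identifies the limit of $\lambda_N$, which according to \cite{Mon} was known only in toy models.

This paper identifies both limits. If the minimizer is unique, then
\[
\lambda^\sym_N\to\lambda,\qquad\lambda_N\to\Lambda,
\]
where $\Lambda\leqslant\lambda$ is the P\L\ constant of a system made of several species. The two constants can differ for a simple reason. A repulsive interaction accelerates the collective modes, but it does nothing for a single tagged particle.

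Our starting point is the conditional approximation of \cite{Wang}, in which the particles are revealed one at a time and the P\L\ inequality is applied to conditional laws. We reveal them in a random order, as in the pinning argument of \cite{RT}, so that no symmetry is needed. The main difficulty is the defect. At entropies of order one the system is governed by its Gaussian fluctuations, and no constant may be lost there. We apply the P\L\ inequality to a slightly \emph{tilted} conditional law, and we keep the entropy gained by conditioning, which is usually discarded. This second step is a discrete relative of the arguments of Lehec \cite{Lehec} and of Eldan, Lehec and Shenfeld \cite{ELS} for the Gaussian measure. The error terms then add up to a constant that cancels against the partition function, and the remaining defect tends to zero. Finally, we show that a small defect can be removed at a small cost in the constant.

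\subsubsection*{Organization of paper}
Section~\ref{sec:main} states the results and Section~\ref{sec:ex} treats two examples. Section~\ref{sec:cond} sets up the conditional approximation. Sections~\ref{sec:coer} and~\ref{sec:contr} establish coercivity and the inequality with vanishing defect. Section~\ref{sec:tight} removes the defect and completes the proofs. The upper bounds are proved in Appendix~\ref{app:upper}.

\section{Main results}\label{sec:main}

\subsection{Regularity and functional inequalities}

Throughout, $V$ is locally Lipschitz and bounded below, $m^N_*$ is normalizable, and $\F$ has a minimizer $m_*$ in $\mathcal P_2(\X)$. Every minimizer is a fixed point of $\Pi$.

\begin{defn}
A symmetric $\mathcal C^1$ kernel $W$ of quadratic growth is \emph{dominated} if there is a continuous symmetric kernel $U$ of quadratic growth such that, for all $x\in\X$ and $\nu,\nu'\in\mathcal P_2(\X)$,
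\[
|\la W,(\nu-\nu')^{\otimes2}\ra|+|\la\nabla_1W(x,\cdot),\nu-\nu'\ra|^2\leqslant\la U,(\nu-\nu')^{\otimes2}\ra .
\]
\end{defn}

Quadratic kernels are dominated. So are smooth kernels of compact support, with $U$ a multiple of the reproducing kernel of a Sobolev space $H^s$, $s>d/2$. The regular kernels that satisfy Assumptions~W and~R of \cite{Wang} are dominated, with $U=W^++W^-+R$ in the notation of that paper. Sums of dominated kernels are dominated.

\begin{assuW}
We have $W=W^0+W^1$, where $W^0$ is dominated and $W^1$ is symmetric and Lipschitz.
\end{assuW}

\begin{assuLS}
The measure $m_*$ satisfies a log-Sobolev inequality. We denote its optimal constant by $\rho>0$.
\end{assuLS}

On $\T^d$ both assumptions hold whenever $V$ and $W$ are Lipschitz. This includes all the semi-convex potentials considered on the torus in \cite{DGPS}.

As in \cite{Wang}, we center the interaction by setting $W_*(x,y)=\la W,(\delta_x-m_*)\otimes(\delta_y-m_*)\ra$. Then $\Pi[\nu](\dd x)\propto e^{-\la W_*(x,\cdot),\nu\ra}m_*(\dd x)$ and
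\[
\F(\nu|m_*):=\F(\nu)-\F(m_*)=H(\nu|m_*)+\tfrac12\la W_*,\nu^{\otimes2}\ra .
\]
Likewise $m^N_*=Z_N^{-1}\exp(-\frac N2\la W_*,\mu_{\bm x}^{\otimes2}\ra)\,m_*^{\otimes N}$. Hence $H(\nu^N|m^N_*)=\F^N(\nu^N|m_*)+\log Z_N$, where
\[
\F^N(\nu^N|m_*)=H(\nu^N|m_*^{\otimes N})+\frac N2\E_{\bm X\sim\nu^N}\la W_*,\mu_{\bm X}^{\otimes2}\ra
\]
is the modulated free energy. Jensen's inequality gives $\log Z_N\geqslant-C$. Here and below, $C$ is a constant that depends neither on $N$ nor on the measures being tested.

\subsection{Limits of the log-Sobolev constants}

Let $\bm\nu=(\nu^1,\dots,\nu^p)$ be a finite family of measures of finite entropy relative to $m_*$, and let $\bar\nu=\frac1p\sum_j\nu^j$. Set
\[
\F(\bm\nu)=\frac1p\sum_{j\in[p]}H(\nu^j|m_*)+\frac12\la W_*,\bar\nu^{\otimes2}\ra,\qquad
\I(\bm\nu)=\frac1p\sum_{j\in[p]}I(\nu^j|\Pi[\bar\nu]).
\]
These are the free energy and the dissipation of $p$ species that feel the same mean field. The \emph{multi-species P\L\ constant} is
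\[
\Lambda=\inf\Bigl\{\frac{\I(\bm\nu)}{2\F(\bm\nu)}:\ p\geqslant1,\ \F(\bm\nu)>0\Bigr\}.
\]
Restricting the infimum to families with identical members gives $\lambda$.

\begin{thm}\label{thm:main}
Let Assumptions W and LS hold.
\begin{enumerate}
\item[(i)] If $m_*$ is the only minimizer of $\F$, then
\[
\lim_{N\to\infty}\lambda_N^\sym=\lambda,\qquad\lim_{N\to\infty}\lambda_N=\Lambda .
\]
Moreover $\Lambda\leqslant\min(\lambda,\rho)$, and $\Lambda>0$ if and only if $\lambda>0$.
\item[(ii)] If $\F$ has several minimizers, then $\lambda_N\leqslant\lambda_N^\sym\leqslant CN^{-1/2}$.
\end{enumerate}
\end{thm}

In particular, a uniform log-Sobolev inequality holds for large $N$ exactly when $\lambda>0$ and the minimizer is unique. For pairwise interactions, this removes the finite-dimensionality hypothesis of \cite{Mon}. Part~(ii) follows from a standard concentration argument (compare \cite{DGPS,Mon}) and is included for completeness.

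For dominated kernels the lower bounds come with a rate.

\begin{thm}\label{thm:rate}
Let $W$ be dominated and let Assumption LS hold. Suppose that $\lambda>0$ and that $m_*$ is the only minimizer. Then for all large $N$,
\[
\lambda^\sym_N\geqslant\lambda-CN^{-1/36},\qquad\lambda_N\geqslant\Lambda-CN^{-1/36}.
\]
\end{thm}

Compared with \cite[Theorem~5]{Wang}, there is no defect, the constant is asymptotically exact, and non-symmetric laws are covered. Coercivity is now a consequence of the other hypotheses (Lemma~\ref{lem:coer}).

The conjecture of \cite{DGPS} is stated for $\lambda_N$. In that form it is false, even for a smooth flat-convex energy with a unique minimizer.

\begin{thm}\label{thm:counter}
Let $\X=\R/2\pi\mathbb Z$ and $V=0$. For every $M\geqslant1$ there are $J>0$ and $K\geqslant1$ such that, for $W(\theta,\theta')=2J\sum_{k=1}^K\cos k(\theta-\theta')$, the minimizer is unique and
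\[
\lambda\geqslant M,\qquad\Lambda=1,\qquad\lambda_N\leqslant1\quad\text{for all }N.
\]
\end{thm}

\begin{rem}
Suppose that all the measures $\Pi[\nu]$ satisfy a $\rho_\Pi$-log-Sobolev inequality. Then $\Lambda^{-1}\leqslant\lambda^{-1}+\rho_\Pi^{-1}$. Indeed,
\[
\F(\bm\nu)=\F(\bar\nu|m_*)+\frac1p\sum_jH(\nu^j|\bar\nu)\leqslant\F(\bar\nu|m_*)+\frac1p\sum_jH(\nu^j|\Pi[\bar\nu]),
\]
and $I(\bar\nu|\Pi[\bar\nu])\leqslant\I(\bm\nu)$ by convexity.
\end{rem}

\subsection{Future directions}

We do not expect the exponent $1/36$ to be optimal, and we prove no rate for the upper bounds. On $\R^d$, the framework of \cite{DGPS} allows interactions that are excluded by Assumption~W, such as superquadratic ones. We also do not treat the non-pairwise energies covered by \cite{Mon}.

\section{Examples}\label{sec:ex}

In this section $\X=\R/2\pi\mathbb Z$, $V=0$ and $m_*$ is uniform, so that $\rho=1$ \cite{Weissler}. Densities and integrals are taken with respect to $m_*$.

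\subsection{Mean-field XY model}

The value of $\lambda$ for this model was left open in \cite[Section~3.1]{Wang}.

\begin{prop}
Let $W(\theta,\theta')=-J\cos(\theta-\theta')$ with $0\leqslant J<2$. Then $\lambda=\Lambda=1-J/2$, and both $\lambda_N$ and $\lambda_N^\sym$ converge to this value.
\end{prop}

\begin{proof}
Take a family $\bm\nu$ with $\I(\bm\nu)<\infty$, and rotate it so that $c=\la e^{i\theta},\bar\nu\ra\geqslant0$. Let $\eta$ and $I$ be the averages of $H(\nu^j|m_*)$ and $I(\nu^j|m_*)$, and let $q=\la\sin^2,\bar\nu\ra$. Integration by parts gives
\[
\F(\bm\nu)=\eta-\tfrac J2c^2,\qquad\I(\bm\nu)=I-2Jc^2+J^2c^2q .
\]
Since $\log\int e^{t\cos}\leqslant t^2/4$, the entropy inequality gives $\eta\geqslant c^2$. Hence $m_*$ is the only minimizer, and $I\geqslant2\eta\geqslant2c^2$. Also $c=-\int\bar\nu'\sin$, so $c^2\leqslant qI$ by Cauchy--Schwarz. Using $2\eta\leqslant I$, we find
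\[
\I(\bm\nu)-(2-J)\F(\bm\nu)\geqslant J\Bigl(\frac I2-c^2+Jc^2\bigl(q-\tfrac12\bigr)\Bigr).
\]
If $q\geqslant\frac12$, the bracket is nonnegative because $I\geqslant2c^2$. If $q<\frac12$, it is at least $c^2(1-2q)(1-Jq)/(2q)\geqslant0$. Thus $\Lambda\geqslant1-J/2$. Testing with $\nu=1+\varepsilon\cos$ and letting $\varepsilon\to0$ gives $\lambda\leqslant1-J/2$. Theorem~\ref{thm:main} concludes.
\end{proof}

\subsection{Repulsive rotators}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\nu$ satisfy $I:=I(\nu|m_*)<\infty$. Write $\nu=1+u+w$, where $u$ carries the frequencies $1\leqslant|k|\leqslant K$. Then $\la W(\theta,\cdot),\nu\ra=Ju(\theta)$, and
\[
I(\nu|\Pi[\nu])=I+2J\int u'^2+J^2\int u'^2\nu,\qquad
2\F(\nu|m_*)=2H(\nu|m_*)+J\int u^2 .
\]
The minimizer is unique because $W$ is a positive kernel. The same formulas hold for families, with $I$ and $H$ averaged and with $u$ computed from $\bar\nu$. Since $I\geqslant2H$ and $\int u'^2\geqslant\int u^2$, they give $\Lambda\geqslant1$. By rotation invariance, $X^1$ is uniform under $m^N_*$. Testing with functions of $x^1$ alone gives $\lambda_N\leqslant1$, and Theorem~\ref{thm:main} gives $\Lambda=1$.

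It remains to bound $\lambda$. From $H(\nu|m_*)\leqslant\int(\nu-1)^2$ we get $2\F(\nu|m_*)\leqslant(2+J)\int(u^2+w^2)$. From $\int|\nu'|\leqslant\sqrt I$ we get $\nu\leqslant B:=1+2\pi\sqrt I$. Hence $\int\nu'^2\leqslant BI$, and Cauchy--Schwarz on the Fourier series gives $\|w\|_\infty^2\leqslant2BI/K$.

Suppose for the moment that $\|w\|_\infty\leqslant\frac12$. Then $u\geqslant-\frac32$, and $\nu\geqslant\frac14$ on $\{u\geqslant-\frac14\}$. Since $u$ has mean zero, $v=\max(u,-\frac14)$ satisfies $\Osc v\geqslant\frac16\Osc u$. Therefore, for a universal $c>0$,
\[
\int u'^2\nu\geqslant\frac14\int v'^2\geqslant c\int u^2 .
\]

Choose $J$ such that $cJ^2\geqslant M(2+J)$. Next choose $I_1$ such that $I\geqslant M(2+J)B$ whenever $I\geqslant I_1$. For such $\nu$ we have $2M\F(\nu|m_*)\leqslant M(2+J)B\leqslant I(\nu|\Pi[\nu])$. Finally choose $K$ so large that $I\leqslant I_1$ implies $\|w\|_\infty\leqslant\frac12$ and $M(2+J)\|w\|_\infty^2\leqslant I$. For such $\nu$,
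\[
I(\nu|\Pi[\nu])\geqslant I+cJ^2\int u^2\geqslant M(2+J)\int(u^2+w^2)\geqslant2M\F(\nu|m_*).\qedhere
\]
\end{proof}

\section{Conditional approximation}\label{sec:cond}

From now on Assumptions W and LS are in force, and we write $m=m_*$. We often use the entropy inequality $\la\varphi,\nu\ra\leqslant H(\nu|\mu)+\log\la e^\varphi,\mu\ra$. For a law $\nu^N$ on $\X^N$ we abbreviate
\[
H=H(\nu^N|m^{\otimes N}),\qquad I=I(\nu^N|m^N_*),\qquad Q=1+H+I .
\]
We call $\nu^N$ \emph{admissible} if $\nu^N=f^2m^N_*$ with $f$ Lipschitz and compactly supported. By the usual approximation, it suffices to prove log-Sobolev inequalities, defective or not, for admissible laws. The same is true within the class of symmetric laws.

\subsection{Feature map}\label{sec:feature}

In Sections~\ref{sec:feature} and~\ref{sec:reveal} the kernel $W$ is dominated. Let $\HH$ be the Hilbert space obtained by completing the signed measures $\mu$ of mass zero and finite second moment under the seminorm $\la U,\mu^{\otimes2}\ra^{1/2}$. Its inner product is denoted by a dot. Let $r(x)$ be the class of $\delta_x-m$. The map $r$ is continuous, $|r(x)|\leqslant C(1+|x|)$, and $a(\nu):=\la r,\nu\ra$ is the class of $\nu-m$.

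Domination provides a self-adjoint operator $A$ with $\|A\|\leqslant1$ and
\[
W_*(x,y)=r(x)\cdot Ar(y).
\]
It also shows that $b_h(x):=\nabla_x(r(x)\cdot Ah)$ is continuous in $x$, linear in $h$, and satisfies $|b_h(x)|\leqslant|h|$. This is immediate when $h$ is the class of a measure, and it extends to $\HH$ by density.

Set $\Sigma=\la r\otimes r,m\ra$, $\pi_h\propto e^{-r\cdot Ah}m$ and $\bar r=\frac1N\sum_ir(X^i)$. Then $\Pi[\nu]=\pi_{a(\nu)}$ and
\begin{equation}\label{eq:fisher}
I(\nu|\pi_h)=\int\Bigl|\nabla\log\frac\nu m+b_h\Bigr|^2\dd\nu,\qquad
I=\sum_{i\in[N]}\E\Bigl|\nabla_i\log\frac{\nu^N}{m^{\otimes N}}(\bm X)+b_{\bar r}(X^i)\Bigr|^2 .
\end{equation}
By Herbst's argument, $\la e^{c|r|^2},m\ra<\infty$ for some $c>0$. The weighted Pinsker inequalities of Bolley and Villani \cite[Theorem~2.1]{BV} then give, with $\eta=H(\nu|m)$,
\begin{equation}\label{eq:pinsker}
\la|r|,|\nu-m|\ra\leqslant C\sqrt\eta,\qquad\la|r|^2,|\nu-m|\ra\leqslant C(\sqrt\eta+\eta).
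\end{equation}
In particular $|a(\nu)|^2\leqslant C\eta$ and $\la|r|^2,\nu\ra\leqslant C(1+\eta)$.

\subsection{Revealing the particles in random order}\label{sec:reveal}

Let $\bm X\sim\nu^N$ with $H<\infty$, and let $\sigma$ be an independent uniform permutation of $[N]$. The sequence $Y^k=X^{\sigma(k)}$ is exchangeable. Let $S_k=\{\sigma(1),\dots,\sigma(k)\}$, and let $\G_k$ be generated by $(\sigma(l),Y^l)_{l\leqslant k}$. For $0\leqslant k<N$ and $i\notin S_k$, put
\[
\nu^i_k=\Law(X^i|\G_k).
\]
If $\nu^N$ is symmetric, this law does not depend on $i$. Write $\av_k$ for the average over $i\notin S_k$, and define
\[
\eta_k=\av_kH(\nu^i_k|m),\quad a_k=\av_ka(\nu^i_k),\quad h_k=\E[\bar r|\G_k],\quad\xi_k=h_k-a_k .
\]
We also set $t_k=k/N$ and $s_k=\frac1N\sum_{l\leqslant k}r(Y^l)$. The chain rule gives, for $k\leqslant n<N$,
\begin{equation}\label{eq:chain}
\sum_{l<N}\E\eta_l=H,\qquad\E\eta_n-\E\eta_k=\E\av_nH(\nu^i_n|\nu^i_k)\geqslant0 .
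\end{equation}
We have $a_k=\E[r(Y^l)|\G_k]$ for every $l>k$. Hence $a_k$, $h_k$ and $\xi_k$ are martingales, with $\xi_k=s_k-t_ka_k$ and $\xi_0=0$. Write $\Delta a_k=a_{k+1}-a_k$, and similarly for the other sequences. The martingale differences $\zeta_k=(r(Y^{k+1})-a_k)/N$ satisfy
\begin{equation}\label{eq:zeta}
\zeta_k=\Delta\xi_k+t_{k+1}\Delta a_k,\qquad k<N-1 .
\end{equation}
By convexity and \eqref{eq:chain}, the law of $Y^l$ has entropy at most $H/N$. So \eqref{eq:pinsker} gives, for every operator $T$ with $\|T\|\leqslant C$,
\begin{equation}\label{eq:trace}
\E[r(Y^l)\cdot Tr(Y^l)]=\tr(T\Sigma)+O\bigl(\sqrt{H/N}+H/N\bigr).
\end{equation}
Let $\bar a=\frac1N\sum_{k<N}a_k$. Since $\bar r-\bar a=\sum_k\zeta_k$, we obtain
\begin{equation}\label{eq:moments}
N\E|\bar r-\bar a|^2\leqslant C(1+H/N),\qquad N\E|\bar a|^2\leqslant CH,\qquad N\E|\bar r|^2\leqslant C(1+H).
\end{equation}

The next lemma shows that $\xi_k$ and the increments of $a_k$ are rarely large, even when $H$ is of order $N$.

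\begin{lem}\label{lem:tail}
Let $1\leqslant L\leqslant k\leqslant n\leqslant N-L$. Let $Z=T_1(a_n-a_k)+T_2\xi_n+T_3\xi_k$, where the $T_j$ are deterministic operators with $\|T_j\|\leqslant C$. Then for all $\tau>0$,
\[
\E\bigl[|Z|^2\1_{|Z|>\tau}\bigr]\leqslant C\Bigl(\frac N{L^3\tau^2}+\frac{1+H}{LN}\Bigr).
\]
\end{lem}

\begin{proof}
Let $D_k=\bar r-\frac1{N-k}\sum_{l>k}r(Y^l)$ and $D'_k=\bar r-\frac1k\sum_{l\leqslant k}r(Y^l)$. Then
\[
\xi_k=\E[D_k|\G_k],\qquad a_k-\bar r=\E[D'_k-D_k|\G_k]-D'_k .
\]
Thus $Z$ is a bounded linear combination of $D_k,D_k',D_n,D_n'$ and their conditional expectations.

Let $D$ be one of these four vectors. Given $\bm X$, it is the error of a sample of size $p\geqslant L$ drawn without replacement from the points $r(X^i)$. By Hoeffding's comparison \cite[Theorem~4]{Hoeffding}, whose proof applies to vectors, convex moments of $D$ are bounded by those for sampling with replacement. Let $\Gamma=\frac1N\sum_i|r(X^i)|^2$. The centered population has second moment at most $\Gamma$ and fourth moment at most $N\Gamma^2$. Hence
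\[
\E[|D|^2|\bm X]\leqslant\Gamma/L,\qquad\E[|D|^4|\bm X]\leqslant(3p^{-2}+Np^{-3})\Gamma^2\leqslant4N\Gamma^2/L^3 .
\]
With $\Gamma_0=c^{-1}\log\la e^{c|r|^2},m\ra$, we have $\la e^{cN(\Gamma-\Gamma_0)_+},m^{\otimes N}\ra\leqslant2$. The entropy inequality gives
\[
\E[\Gamma\1_{\Gamma>2\Gamma_0}]\leqslant2\E(\Gamma-\Gamma_0)_+\leqslant C(1+H)/N .
\]
Split each $D$ according to whether $\Gamma\leqslant2\Gamma_0$, and use Jensen's inequality for the conditional expectations. This yields $Z=Z'+Z''$ with $\E|Z'|^4\leqslant CN/L^3$ and $\E|Z''|^2\leqslant C(1+H)/(LN)$. We conclude with $|Z|^2\1_{|Z|>\tau}\leqslant16|Z'|^4/\tau^2+4|Z''|^2$.
\end{proof}

\subsection{Lipschitz kernels}

We return to a general $W$. Its Lipschitz part can be treated as a perturbation.

\begin{lem}\label{lem:lip}
There are dominated kernels $W^{(j)}$ and numbers $\omega_j\to0$ with the following property. Put $R=W_*-W^{(j)}_*$ and $\mathcal R(\bm x)=\frac N2\la R,\mu_{\bm x}^{\otimes2}\ra$. Then for all $\nu$ and $\nu^N$ of finite entropy,
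\begin{gather}
|\la R,\nu^{\otimes2}\ra|+\int|\la\nabla_1R(x,\cdot),\nu\ra|^2\,\nu(\dd x)\leqslant\omega_jH(\nu|m),\label{eq:lipa}\\
|\E\mathcal R(\bm X)|\leqslant(\omega_j+CN^{-1/2})(1+H),\label{eq:lipb}\\
\E|\nabla\mathcal R(\bm X)|^2\leqslant(\omega_j+C/N)\bigl(1+H+I(\nu^N|m^{\otimes N})\bigr).\label{eq:lipc}
\end{gather}
\end{lem}

\begin{proof}
Truncate, cut off and mollify $W^1$. This produces smooth symmetric kernels of compact support, with a common Lipschitz bound, that converge to $W^1$ locally uniformly and in $H^1_{\mathrm{loc}}$. Add $W^0$ to them to define $W^{(j)}$. Then $\varphi=\nabla_1R$ is bounded uniformly in $j$, is $m$-centered in its second variable, and tends to $0$ in $L^2(m^{\otimes2})$.

Let $s(x)$ be the sub-Gaussian norm of $\varphi(x,\cdot)$ under $m$. Then $\la s^2,m\ra\to0$ by bounded convergence. For every $S\subset[N]$, the entropy inequality gives
\begin{equation}\label{eq:subg}
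|\la\varphi(x,\cdot),\nu\ra|^2\leqslant Cs(x)^2H(\nu|m),\qquad
\E\Bigl|\frac1N\sum_{l\in S}\varphi(x,X^l)\Bigr|^2\leqslant Cs(x)^2\,\frac{1+H}N .
\end{equation}

Let $\chi$ be $m$-centered with $|\nabla\chi|\leqslant C$. Under Assumption LS, Bobkov and G\"otze \cite[Theorem~2.1]{BG} proved that $\la e^{t\chi},m\ra\leqslant\la e^{t^2|\nabla\chi|^2/\rho},m\ra$ for all real $t$. Apply the entropy inequality to $\pm t\chi$ and to $t|\nabla\chi|^2$. For all $t\geqslant1$ we obtain
\begin{equation}\label{eq:bg}
|\la\chi,\nu\ra|+\la|\nabla\chi|^2,\nu\ra\leqslant\frac2tH(\nu|m)+C_t\la|\nabla\chi|^2,m\ra .
\end{equation}
We use \eqref{eq:bg} three times, each time bounding its last term by \eqref{eq:subg}.

For \eqref{eq:lipa}, take $\chi(x)=\la R(x,\cdot),\nu\ra$.

For \eqref{eq:lipb}, take $\chi=\frac1N\sum_{l<i}R(\cdot,X^l)$ and $\nu=\Law(X^i|X^1,\dots,X^{i-1})$, and sum over $i$. The expected entropies add up to $H$. The remaining diagonal part of $\E\mathcal R$ equals $\frac12\int R(x,x)\,m(\dd x)+O(\sqrt{H/N})$, because $x\mapsto R(x,x)$ is uniformly Lipschitz. This integral tends to $0$ as $j\to\infty$.

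For \eqref{eq:lipc}, take $\chi=\frac1N\sum_{l\ne i}R(\cdot,X^l)$ and $\nu=\Law(X^i|(X^l)_{l\neq i})$, and sum over $i$. By Assumption LS, the expected entropies add up to at most $I(\nu^N|m^{\otimes N})/(2\rho)$. The diagonal part of $\nabla_i\mathcal R$ is $O(1/N)$.

In each case the coefficient obtained is at most $C/t+C\,C_t\la s^2,m\ra+o_j(1)$, apart from the terms in $N$. Letting $t\to\infty$ slowly with $j$ concludes.
\end{proof}

\section{Coercivity}\label{sec:coer}

We first show that the coercivity condition of \cite{Wang} follows from the P\L\ inequality. The proof is a proximal version of the Otto--Villani argument \cite{OV}.

\begin{lem}\label{lem:coer}
Suppose that $\lambda>0$ and that $m$ is the only minimizer. Then there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:coer}
\F(\nu|m)\geqslant\delta H(\nu|m)\qquad\text{for all }\nu\in\mathcal P_2(\X).\tag{Coer}
\end{equation}
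Moreover $\Lambda>0$.
\end{lem}

\begin{proof}
Take the feature map of a kernel $W^{(j)}$ with $\omega_j\leqslant\frac14$, and put $q(\nu)=Aa(\nu)$. By \eqref{eq:lipa} and $|a\cdot Aa|\leqslant C\sqrt{H(\nu|m)}\,|q(\nu)|$, there is $C_1>0$ such that
\begin{equation}\label{eq:precoer}
\tfrac12H(\nu|m)\leqslant\F(\nu|m)+C_1|q(\nu)|^2 .
\end{equation}
Sublevel sets of $H(\cdot|m)$ are weakly compact and have bounded second moments. So $q$ and the interaction energy are weakly continuous on them.

Let $\beta=4C_1$. Starting from $\nu_0$ of finite entropy, let $\nu_{k+1}$ minimize $\F(\nu|m)+\frac\beta2|q(\nu)-q(\nu_k)|^2$. A minimizer exists by \eqref{eq:precoer}. Write $F_k=\F(\nu_k|m)$ and $q_k=q(\nu_k)$. The first-order condition reads $\nabla\log(\nu_{k+1}/\Pi[\nu_{k+1}])=-\beta\,b_{q_{k+1}-q_k}$. The P\L\ inequality and the minimality of $\nu_{k+1}$ therefore give
\[
2\lambda F_{k+1}\leqslant\beta^2|q_{k+1}-q_k|^2\leqslant2\beta(F_k-F_{k+1}).
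\]
Thus $F_k$ decays geometrically and $\sum_k|q_{k+1}-q_k|\leqslant C\sqrt{F_0}$. By \eqref{eq:precoer}, the entropies $H(\nu_k|m)$ are bounded. Any limit point of $\nu_k$ minimizes $\F$, so it equals $m$. Hence $q_k\to0$ and $|q_0|^2\leqslant CF_0$. Inserting this into \eqref{eq:precoer} proves \eqref{eq:coer}.

Now take a family $\bm\nu$ with average entropy $\eta$. We have $\F(\bm\nu)\leqslant C\eta$. By \eqref{eq:pinsker} and Pinsker's inequality, $|\la\nabla_1W_*(x,\cdot),\bar\nu\ra|^2\leqslant CH(\bar\nu|m)$. Assumption LS then gives $\rho\eta\leqslant\I(\bm\nu)+CH(\bar\nu|m)$. Finally,
\[
2\lambda\delta H(\bar\nu|m)\leqslant I(\bar\nu|\Pi[\bar\nu])\leqslant\I(\bm\nu).
\]
Hence $\F(\bm\nu)\leqslant C\I(\bm\nu)$.
\end{proof}

For the rest of this section and in Section~\ref{sec:contr}, $W$ is dominated and \eqref{eq:coer} holds. Testing \eqref{eq:coer} with $\nu\propto e^{\varepsilon g\cdot r}m$ and letting $\varepsilon\to0$ gives $K:=\Sigma^{1/2}A\Sigma^{1/2}\geqslant\delta-1$. For $t\in[0,1]$ we can therefore define the uniformly bounded self-adjoint operators
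\[
A_t=A\bigl(1+(1-t)\Sigma A\bigr)^{-1}=A-(1-t)A\Sigma^{1/2}\bigl(1+(1-t)K\bigr)^{-1}\Sigma^{1/2}A .
\]
Note that $A_1=A$, and write $G=A_0$. The resolvent identity gives $A_{t'}-A_t=(t'-t)A_{t'}\Sigma A_t$. In particular,
\begin{equation}\label{eq:resolvent}
G=A(1-\Sigma G)=A_t(1-t\Sigma G).
\end{equation}
Moreover $1+t\Sigma^{1/2}A_t\Sigma^{1/2}=(1+K)(1+(1-t)K)^{-1}\geqslant\delta$. For small $\theta>0$, the left-hand side stays nonnegative when $\Sigma$ is replaced by $\Sigma+\theta$, uniformly in $t$. We fix such a $\theta$. The operator $\Theta=(\Sigma+\theta)^{-1}$ then satisfies
\begin{equation}\label{eq:theta}
\Theta\Sigma\Theta\leqslant\Theta,\qquad\Theta+tA_t\geqslant0\quad\text{for }t\in[0,1].
\end{equation}
Finally, set
\[
c_N=\frac1{2N}\sum_{k=1}^N\tr(A_{t_k}\Sigma).
\]
This is a Riemann sum for $\frac12\log\det(1+K)$.

The first part of the next lemma is \cite[Theorem~1]{Wang}, and we recall its proof. The second part is a quantitative one-sided form of the classical Laplace asymptotics \cite{Bolthausen}.

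\begin{lem}\label{lem:Z}
For large $N$ and all $\nu^N$ with $H<\infty$, we have $\F^N(\nu^N|m)\geqslant\frac\delta2H-C$. Moreover $\log Z_N\leqslant-c_N+CN^{-1/2}$.
\end{lem}

\begin{proof}
We have $\bar a=a(\bar\nu)$ for $\bar\nu=\frac1N\sum_k\av_k\nu^i_k$, and $\E H(\bar\nu|m)\leqslant H/N$. So \eqref{eq:coer} gives $\frac N2\E[\bar a\cdot A\bar a]\geqslant-(1-\delta)H$. Next,
\[
|\bar r\cdot A\bar r-\bar a\cdot A\bar a|\leqslant\varepsilon|\bar a|^2+(1+\varepsilon^{-1})|\bar r-\bar a|^2 .
\]
With $\varepsilon$ small, \eqref{eq:moments} proves the first claim.

By the Gibbs variational principle, the first claim bounds $e^{-N\bar r\cdot A\bar r/2}$ in $L^p(m^{\otimes N})$, uniformly in $N$, for $p=(1-\delta/2)^{-1}>1$. Since $\log Z_N\geqslant-C$, the density of $m^N_*$ is bounded in this space too. Now take $\nu^N=m^N_*$. Then $H\leqslant C$, and the H\"older and Marcinkiewicz--Zygmund inequalities give $\E|s_k|^3\leqslant CN^{-3/2}$.

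Put $g_k=A_{t_{k+1}}s_k$. By the resolvent identity,
\begin{multline*}
\frac N2s_{k+1}\cdot A_{t_{k+1}}s_{k+1}-\frac N2s_k\cdot A_{t_k}s_k\\
=g_k\cdot r(Y^{k+1})+\frac12g_k\cdot\Sigma g_k+\frac1{2N}r(Y^{k+1})\cdot A_{t_{k+1}}r(Y^{k+1})+O\Bigl(\frac{|s_k|^2}N\Bigr).
\end{multline*}
Sum over $k$, and use \eqref{eq:chain} and \eqref{eq:trace}:
\[
-\log Z_N=\F^N(m^N_*|m)=\sum_{k<N}\E\Bigl[\eta_k+g_k\cdot a_k+\frac12g_k\cdot\Sigma g_k\Bigr]+c_N+O(N^{-1/2}).
\]
For all $g$ we have $\log\la e^{-g\cdot r},m\ra\leqslant\frac12g\cdot\Sigma g+C|g|^3$. This follows from a Taylor expansion when $|g|\leqslant1$, and from the sub-Gaussian bound otherwise. By the entropy inequality, each bracket above is at least $-C|g_k|^3$. The second claim follows.
\end{proof}

\section{Contractivity}\label{sec:contr}

This section proves a log-Sobolev inequality whose defect vanishes as $N\to\infty$.

\begin{prop}\label{prop:defect}
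Let $W$ be dominated and let \eqref{eq:coer} hold. Let $\Lambda_0>0$, and let $\nu^N$ be admissible. Suppose either that $\Lambda\geqslant\Lambda_0$, or that $\lambda\geqslant\Lambda_0$ and $\nu^N$ is symmetric. Then for large $N$,
\[
H(\nu^N|m^N_*)\leqslant\frac I{2\Lambda_0}+CN^{-1/12}Q .
\]
\end{prop}

\subsection{One-particle estimates}

Let $\kappa\in(0,1]$. The constants in this subsection do not depend on $\kappa$.

\begin{lem}\label{lem:tilt}
Let $|g|\leqslant C\kappa^2$, $u=g\cdot r$ and $w=\max(-\kappa,\min(u,\kappa))$. Let $\eta=H(\nu|m)<\infty$ and $\tilde\nu\propto e^w\nu$. With $\varepsilon=\kappa(\eta+|g|^2)$, we have
\begin{align}
\la w,\nu-m\ra&=g\cdot a(\nu)+O(\varepsilon),\label{eq:T1}\\
\log\la e^w,\nu\ra&=\la w,\nu\ra+\tfrac12g\cdot\Sigma g+O(\varepsilon),\label{eq:T2}\\
H(\tilde\nu|m)&=\eta+g\cdot a(\nu)+\tfrac12g\cdot\Sigma g+O(\varepsilon),\label{eq:T3}\\
a(\tilde\nu)&=a(\nu)+\Sigma g+O\bigl(\kappa(\sqrt\eta+|g|)\bigr).\label{eq:T4}
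\end{align}
\end{lem}

\begin{proof}
We have $|w|\leqslant\min(\kappa,|g||r|)$ and $|u-w|\leqslant u^2/\kappa\leqslant C\kappa|g||r|^2$. Together with \eqref{eq:pinsker}, this gives \eqref{eq:T1}, and also
\[
|\la w,\nu\ra|\leqslant C|g|(\kappa+\sqrt\eta),\quad|\la w^2,\nu-m\ra|\leqslant C\kappa|g|\sqrt\eta,\quad|\la u^2-w^2,m\ra|\leqslant C\kappa|g|^2 .
\]
Hence $\Var_\nu w=g\cdot\Sigma g+O(\varepsilon)$. The function $\psi(s)=\log\la e^{sw},\nu\ra$ satisfies $\psi''=(1+O(\kappa))\Var_\nu w$ on $[0,1]$. This proves \eqref{eq:T2}, and it gives $H(\tilde\nu|\nu)=\int_0^1s\psi''(s)\dd s=\frac12g\cdot\Sigma g+O(\varepsilon)$.

Let $f=\nu/m$ and $\phi=e^{w-\psi(1)}=1+O(\kappa)$. Then
\[
H(\tilde\nu|m)=\la\phi\,(f\log f-f+1),m\ra+e^{-\psi(1)}\la e^w-1,\nu-m\ra+H(\tilde\nu|\nu).
\]
The first term is $(1+O(\kappa))\eta$. The second is $g\cdot a(\nu)+O(\varepsilon)$, by \eqref{eq:T1} and $|e^w-1-w|\leqslant\kappa|g||r|$. This proves \eqref{eq:T3}.

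Since $r$ is $m$-centered,
\[
a(\tilde\nu)-a(\nu)=\la(\phi-1)r,\nu-m\ra+e^{-\psi(1)}\la(e^w-1)r,m\ra .
\]
The first term is $O(\kappa\sqrt\eta)$. The second is $\Sigma g+O(\kappa|g|)$, because $|e^w-1-u|\leqslant C\kappa|g|(|r|+|r|^2)$.
\end{proof}

For $g\in\HH$, define
\[
E_\kappa(g)=\kappa|g|^2+\kappa^{-1}|g|^2\1_{|g|>\kappa^2}.
\]
The next lemma extends the P\L\ inequality to a field $h$ that is not self-consistent. It captures the effect of the mismatch exactly to second order.

\begin{lem}\label{lem:mismatch}
Let $\bm\nu$ be a family with average entropy $\eta$, and let $a=a(\bar\nu)$. Suppose either that $\Lambda\geqslant\Lambda_0$, or that $\lambda\geqslant\Lambda_0$ and the members of $\bm\nu$ are identical. For $h\in\HH$, put $\xi=h-a$ and $\I_h=\frac1p\sum_jI(\nu^j|\pi_h)$. Then
\[
\eta+\frac12h\cdot Ah-\frac12\xi\cdot G\xi\leqslant\frac{\I_h}{2\Lambda_0}+C\kappa(\I_h+\eta)+CE_\kappa(\xi).
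\]
\end{lem}

\begin{proof}
Suppose first that $|\xi|>\kappa^2$. By \eqref{eq:fisher}, $\I(\bm\nu)\leqslant(1+\kappa)\I_h+2\kappa^{-1}|\xi|^2$. The left-hand side of the claim is at most $\F(\bm\nu)+\kappa|a|^2+C\kappa^{-1}|\xi|^2$. The claim follows from $2\Lambda_0\F(\bm\nu)\leqslant\I(\bm\nu)$.

Suppose now that $|\xi|\leqslant\kappa^2$. Put $g=G\xi$ and $y=\xi-\Sigma g$, so that $g=Ay$ by \eqref{eq:resolvent}. Tilt each $\nu^j$ as in Lemma~\ref{lem:tilt}, and call the new family $\tilde{\bm\nu}$. Its members are identical if those of $\bm\nu$ are. Let $\tilde a=\frac1p\sum_ja(\tilde\nu^j)$. Since $a+\Sigma g=h-y$, \eqref{eq:T4} gives
\[
|\tilde a-(h-y)|^2\leqslant C\kappa^2(\eta+|\xi|^2).
\]
Combining this with \eqref{eq:T3}, we get, up to $O(\kappa(\eta+|\xi|^2))$,
\[
\F(\tilde{\bm\nu})=\eta+g\cdot a+\tfrac12g\cdot\Sigma g+\tfrac12(h-y)\cdot A(h-y)=\eta+\tfrac12h\cdot Ah-\tfrac12\xi\cdot G\xi .
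\]
The second equality is an exact identity, which uses $g=Ay$ and $\Sigma g+y=\xi$.

For the dissipation, note that $\nabla u=b_y$. Hence
\[
\nabla\log\frac{\tilde\nu^j}m+b_{\tilde a}=\Bigl(\nabla\log\frac{\nu^j}m+b_h\Bigr)-b_y\1_{|u|\geqslant\kappa}+b_{\tilde a-(h-y)}\qquad\text{a.e.}
\]
By Chebyshev's inequality, $\bar\nu(|u|\geqslant\kappa)\leqslant C\kappa^2(1+\eta)$. Also $|y|\leqslant C|\xi|$ and $\tilde\nu^j\leqslant(1+C\kappa)\nu^j$. So the last two terms have squared $L^2(\tilde\nu^j)$ norm at most $C\kappa^2(\eta+|\xi|^2)$, on average over $j$. Young's inequality gives
\[
\I(\tilde{\bm\nu})\leqslant(1+C\kappa)\I_h+C\kappa(\eta+|\xi|^2).
\]
We conclude with $2\Lambda_0\F(\tilde{\bm\nu})\leqslant\I(\tilde{\bm\nu})$.
\end{proof}

\begin{lem}\label{lem:dv}
For all $\nu,\nu'$ of finite entropy and all $g\in\HH$,
\[
H(\nu'|\nu)\geqslant g\cdot\bigl(a(\nu')-a(\nu)\bigr)-\frac12g\cdot\Sigma g-C\kappa\bigl(H(\nu|m)+H(\nu'|m)\bigr)-CE_\kappa(g).
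\]
\end{lem}

\begin{proof}
If $|g|>\kappa^2$, the right-hand side is nonpositive for a suitable $C$, by Young's inequality and \eqref{eq:pinsker}. Otherwise, use $H(\nu'|\nu)\geqslant\la w,\nu'\ra-\log\la e^w,\nu\ra$ together with \eqref{eq:T1} and \eqref{eq:T2}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:defect}}

We use the notation of Section~\ref{sec:reveal}. Set $\kappa=N^{-1/12}$ and $L=\lceil\kappa^2N\rceil$, and take $N$ so large that $3L\leqslant N$.

By \eqref{eq:fisher} and \eqref{eq:moments},
\begin{equation}\label{eq:I0}
I(\nu^N|m^{\otimes N})\leqslant2I+2N\E|\bar r|^2\leqslant CQ .
\end{equation}
Assumption LS, applied to the laws $\nu^i_{N-1}$, then gives $\E\eta_{N-1}\leqslant CQ/N$. By the monotonicity in \eqref{eq:chain},
\begin{equation}\label{eq:apriori}
\E\bigl[\eta_k+|a_k|^2+|h_k|^2+|\xi_k|^2\bigr]\leqslant CQ/N\qquad\text{for all }k<N .
\end{equation}
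Since $\sum_k\E|\Delta h_k|^2\leqslant\E|\bar r|^2$, we can fix $n$ such that
\[
N-2L\leqslant n<N-L,\qquad N\E|\Delta h_n|^2\leqslant CQ/L .
\]
Let $Z$ be as in Lemma~\ref{lem:tail}. Applying that lemma with $\tau=\kappa^2$ and using \eqref{eq:apriori}, we obtain
\begin{equation}\label{eq:Ekappa}
N\E E_\kappa(Z)\leqslant C\Bigl(\kappa Q+\frac1{\kappa^{11}N}+\frac Q{\kappa^3N}\Bigr)\leqslant C\kappa Q .
\end{equation}

\step{Step 1: Dissipation at level $n$}
Let $i=\sigma(n+1)$. By \eqref{eq:fisher}, $I/N$ is the mean square of $\nabla_i\log(\nu^N/m^{\otimes N})(\bm X)+b_{\bar r}(X^i)$. The conditional expectation of a score is the score of the marginal, and $b_h$ is linear in $h$. The conditional expectation of this vector given $\G_{n+1}$ is therefore
\[
\nabla\log\frac{\nu^i_n}m(X^i)+b_{h_{n+1}}(X^i).
\]
Replacing $h_{n+1}$ by $h_n$ changes it by at most $|\Delta h_n|$. Hence
\[
N\E\av_nI(\nu^i_n|\pi_{h_n})\leqslant\bigl(\sqrt I+\sqrt{CQ/L}\bigr)^2\leqslant I+C\kappa Q .
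\]
Apply Lemma~\ref{lem:mismatch} to the family $(\nu^i_n)_{i\notin S_n}$ with $h=h_n$. By \eqref{eq:apriori} and \eqref{eq:Ekappa},
\begin{equation}\label{eq:step1}
N\E\Bigl[\eta_n+\frac12h_n\cdot Ah_n-\frac12\xi_n\cdot G\xi_n\Bigr]\leqslant\frac I{2\Lambda_0}+C\kappa Q .
\end{equation}

\step{Step 2: Free energy at level $n$}
Let $p=N-n\leqslant2L$. By exchangeability, $\E[r(Y^1)\cdot r(Y^2)]\leqslant\E|\bar r|^2$. Hence
\[
N\E|\bar r-h_n|^2\leqslant\frac1N\E\Bigl|\sum_{l>n}r(Y^l)\Bigr|^2\leqslant\frac pN\E|r(Y^1)|^2+\frac{p^2}N\E|\bar r|^2\leqslant C\kappa^2Q .
\]
Moreover $\E[\bar r\cdot A\bar r-h_n\cdot Ah_n]=\E[(\bar r-h_n)\cdot A(\bar r-h_n)]$. By \eqref{eq:apriori}, the levels $k>n$ contribute at most $C\kappa^2Q$ to the entropy in \eqref{eq:chain}. Therefore
\begin{equation}\label{eq:step2}
\F^N(\nu^N|m)\leqslant N\E\Bigl[\eta_n+\frac12h_n\cdot Ah_n\Bigr]-\sum_{k<n}\E[\eta_n-\eta_k]+C\kappa Q .
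\end{equation}

\step{Step 3: Entropy gained by conditioning}
For $\alpha,\beta\in\HH$, put $z=\alpha+\Sigma G\beta$ and
\[
g(\alpha,\beta)=-G\beta+\Theta z,\qquad
\mathcal B(\alpha,\beta)=-G\beta\cdot z+\tfrac12G\beta\cdot\Sigma G\beta+\tfrac12z\cdot\Theta z .
\]
Expanding and using \eqref{eq:theta}, we find for $g=g(\alpha,\beta)$ that
\[
g\cdot\alpha-\tfrac12g\cdot\Sigma g=\mathcal B(\alpha,\beta)+\tfrac12z\cdot(\Theta-\Theta\Sigma\Theta)z\geqslant\mathcal B(\alpha,\beta).
\]

For $k<n$, let $g_k=g(a_n-a_k,\xi_n-\xi_k)$. Apply Lemma~\ref{lem:dv} to $(\nu',\nu,g)=(\nu^i_n,\nu^i_k,g_k)$, and average over $i\notin S_n$. This produces $\av_na(\nu^i_k)$ in place of $a_k$. Given $\G_k$, the complement of $S_n$ is a uniform sample of size at least $L$ from the complement of $S_k$. Thus
\[
\E|\av_na(\nu^i_k)-a_k|^2\leqslant C\E\eta_k/L\leqslant CQ/(NL).
\]
Since $\E|g_k|^2\leqslant CQ/N$, replacing $\av_na(\nu^i_k)$ by $a_k$ costs at most $C\kappa Q/N$.

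For $k\geqslant L$, \eqref{eq:Ekappa} gives $\E E_\kappa(g_k)\leqslant C\kappa Q/N$. For the $L$ smaller values of $k$, we use $\E E_\kappa(g_k)\leqslant CQ/(\kappa N)$, and these terms add up to at most $C\kappa Q$. By \eqref{eq:chain} and the orthogonality of martingale increments,
\begin{align*}
\sum_{k<n}\E[\eta_n-\eta_k]&\geqslant\sum_{k<n}\E\mathcal B(a_n-a_k,\xi_n-\xi_k)-C\kappa Q\\
&=N\sum_{l<n}t_{l+1}\E\mathcal B(\Delta a_l,\Delta\xi_l)-C\kappa Q .
\end{align*}

\step{Step 4: Completing the square}
Let $t\in[0,1]$ and $\zeta=\beta+t\alpha$. Then $\zeta-tz=(1-t\Sigma G)\beta$, so $G\beta=A_t(\zeta-tz)$ by \eqref{eq:resolvent}. Consequently,
\begin{align*}
t\mathcal B(\alpha,\beta)-\tfrac12\beta\cdot G\beta
&=-tz\cdot A_t(\zeta-tz)-\tfrac12(\zeta-tz)\cdot A_t(\zeta-tz)+\tfrac t2z\cdot\Theta z\\
&=-\tfrac12\zeta\cdot A_t\zeta+\tfrac t2z\cdot(\Theta+tA_t)z\\
&\geqslant-\tfrac12\zeta\cdot A_t\zeta,
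\end{align*}
where the last line uses \eqref{eq:theta}. Take $(\alpha,\beta,t)=(\Delta a_l,\Delta\xi_l,t_{l+1})$, so that $\zeta=\zeta_l$ by \eqref{eq:zeta}. Since $\xi_0=0$, we have $\E[\xi_n\cdot G\xi_n]=\sum_{l<n}\E[\Delta\xi_l\cdot G\Delta\xi_l]$. By \eqref{eq:trace} and \eqref{eq:apriori},
\[
\frac N2\sum_{l<n}\E[\zeta_l\cdot A_{t_{l+1}}\zeta_l]=c_N+O\Bigl(\frac LN+\frac Q{\sqrt N}\Bigr).
\]
Step~3 thus yields
\[
\sum_{k<n}\E[\eta_n-\eta_k]\geqslant\frac N2\E[\xi_n\cdot G\xi_n]-c_N-C\kappa Q .
\]
Combining this with \eqref{eq:step1} and \eqref{eq:step2}, we obtain
\[
\F^N(\nu^N|m)\leqslant\frac I{2\Lambda_0}+c_N+C\kappa Q .
\]
Adding $\log Z_N\leqslant-c_N+CN^{-1/2}$ from Lemma~\ref{lem:Z} completes the proof.\qed

\section{Tightening}\label{sec:tight}

\subsection{Removing a small defect}

Rothaus's tightening argument (see \cite[Proposition~5.1.3]{BGL}) needs a Poincar\'e inequality, and it loses a constant factor even when the defect is small. The following lemma avoids both drawbacks.

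\begin{lem}\label{lem:tight}
There are universal constants $D_0,C>0$ with the following property. Let $\mu$ be an absolutely continuous probability measure on $\X^N$, and let $\mathcal E(f)=\gamma\int|\nabla f|^2\dd\mu$ with $\gamma>0$. Let $0<D\leqslant D_0$, and suppose that
\[
\Ent_\mu(f^2)\leqslant\mathcal E(f)+D\int f^2\dd\mu
\]
for all bounded Lipschitz $f$. Then $(1-CD^{1/3})\Ent_\mu(f^2)\leqslant\mathcal E(f)$ for all such $f$. The same holds within the class of symmetric functions.
\end{lem}

\begin{proof}
All integrals are against $\mu$. We may assume that $f\geqslant0$, $\int f=1$ and $s^2:=\int(f-1)^2>0$. Jensen's inequality under the law proportional to $f^2\mu$ gives
\[
\Ent(f^2)\geqslant(1+s^2)\log(1+s^2)\geqslant s^2 .
\]
It therefore suffices to prove that $\Ent(f^2)\leqslant\mathcal E(f)+C\tau s^2$, where $\tau=D^{1/3}$. If $s\geqslant\tau$, this follows from $D(1+s^2)\leqslant2\tau s^2$.

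Suppose that $s<\tau$, and set $v=\frac\tau s(f-1)$. Then $\int v=0$ and $\int v^2=\tau^2$. For $u\geqslant-1$, let $\vartheta(u)=(1+u)^2\log[(1+u)^2]-2u-u^2$. For any function $g\geqslant-1$,
\begin{equation}\label{eq:enttheta}
\Ent\bigl((1+g)^2\bigr)=\int\vartheta(g)-(M\log M-M+1),\qquad M=\int(1+g)^2 .
\end{equation}
We have $\vartheta(0)=\vartheta'(0)=0$, and $\vartheta''(u)=4+4\log(1+u)$ is increasing. So $\vartheta(u)/u^2$ is increasing and equals $2$ at $0$. Also $\vartheta(u)\geqslant2u^2-C|u|^3$ on $[-1,0]$. Define $\bar\vartheta(u)=\vartheta(u)$ for $u\geqslant0$ and $\bar\vartheta(u)=2u^2$ for $u<0$. Then
\begin{equation}\label{eq:scale}
\Ent(f^2)\leqslant\int\vartheta(f-1)\leqslant\frac{s^2}{\tau^2}\int\bar\vartheta(v).
\end{equation}

Let $\varepsilon=B\tau$, where $B$ is a universal constant chosen below. Define $\Phi$ and $\Psi$ by $\Phi(0)=\Psi(0)=0$ and
\[
\Psi'(u)=\sqrt{\min(|u|,1)}\;\1_{u<-\varepsilon},\qquad\Phi'=\sqrt{1-\Psi'^2}.
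\]
Then $\mathcal E(\Phi(v))+\mathcal E(\Psi(v))=\mathcal E(v)$, and $\Phi(u)=u$ for $u\geqslant0$. For $u=-y<0$,
\[
|\Phi(u)|\leqslant\min(y,1),\qquad0\leqslant y-|\Phi(u)|\leqslant y\min(y,1).
\]
Hence $2y^2-\vartheta(\Phi(u))\leqslant Cy^2\min(y,1)$. If $y\geqslant2\varepsilon$, then $\Psi(u)^2\geqslant\frac18y^2\min(y,1)$. It follows that, for a universal $C_0$ that does not depend on $B$,
\begin{equation}\label{eq:split}
\bar\vartheta(u)\leqslant\vartheta(\Phi(u))+C_0\Psi(u)^2+C_0\varepsilon u^2\qquad\text{for all }u\in\R .
\end{equation}

The function $\Psi(v)$ vanishes outside a set of measure at most $\tau^2/\varepsilon^2=B^{-2}$. By Jensen's inequality, $\Ent(\Psi(v)^2)\geqslant2\log B\int\Psi(v)^2$. Choose $B$ such that $2\log B\geqslant C_0+1$. The hypothesis then gives $C_0\int\Psi(v)^2\leqslant\mathcal E(\Psi(v))$.

Next, $|\int\Phi(v)|=|\int(\Phi(v)-v)|\leqslant\tau^2$. So $M=\int(1+\Phi(v))^2$ satisfies $|M-1|\leqslant3\tau^2$. The hypothesis for $1+\Phi(v)$, together with \eqref{eq:enttheta}, gives $\int\vartheta(\Phi(v))\leqslant\mathcal E(\Phi(v))+C\tau^3$.

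Integrating \eqref{eq:split} yields $\int\bar\vartheta(v)\leqslant\mathcal E(v)+C\tau^3$, and \eqref{eq:scale} concludes. Every function used is a function of $f$, so symmetry is preserved.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rate}}

Appendix~\ref{app:upper} proves Theorem~\ref{thm:main}(ii) and the bounds $\limsup\lambda_N\leqslant\Lambda\leqslant\min(\lambda,\rho)$ and $\limsup\lambda_N^\sym\leqslant\lambda$. This settles the case $\lambda=0$. Suppose then that $\lambda>0$ and that $m$ is the only minimizer. Lemma~\ref{lem:coer} gives \eqref{eq:coer} and $\Lambda>0$. Put $\Lambda_0=\Lambda$ when all laws are considered, and $\Lambda_0=\lambda$ when only symmetric laws are. Write $H_*=H(\nu^N|m^N_*)$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Lemma~\ref{lem:Z} and $\log Z_N\geqslant-C$ give $H\leqslant C(1+H_*)$. Inserting this into Proposition~\ref{prop:defect}, we get for large $N$
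\[
H_*\leqslant(1+CN^{-1/12})\frac I{2\Lambda_0}+CN^{-1/12}.
\]
For $\nu^N=f^2m^N_*$ we have $H_*=\Ent_{m^N_*}(f^2)$ and $I=4\int|\nabla f|^2\dd m^N_*$. Lemma~\ref{lem:tight} with $D=CN^{-1/12}$ concludes.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Take $W^{(j)}$ from Lemma~\ref{lem:lip}. Primes refer to the system with reference measure $m$ and centered kernel $W^{(j)}_*$. The two systems have the same admissible laws.

By \eqref{eq:coer} and convexity, a family with average entropy $\eta$ satisfies $\F(\bm\nu)\geqslant\delta\eta$. So \eqref{eq:lipa} gives
\[
|\F'(\bm\nu)-\F(\bm\nu)|\leqslant\frac{\omega_j}\delta\F(\bm\nu),\qquad
\sqrt{\I'(\bm\nu)}\geqslant\sqrt{\I(\bm\nu)}-\sqrt{\frac{\omega_j}\delta\F(\bm\nu)} .
\]
For large $j$, the primed system thus satisfies \eqref{eq:coer} with constant $\delta/2$. Its P\L\ constants satisfy $\lambda'\geqslant\lambda-o_j(1)$ and $\Lambda'\geqslant\Lambda-o_j(1)$.

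First fix one large value of $j$. Lemma~\ref{lem:Z} and \eqref{eq:lipb} give $\F^N(\nu^N|m)\geqslant\frac\delta8H-C$ for large $N$. Hence $H\leqslant C(1+H_*)$. Likewise, \eqref{eq:moments} and \eqref{eq:lipc} give
\[
I(\nu^N|m^{\otimes N})\leqslant3I+C(1+H)+3\E|\nabla\mathcal R|^2\leqslant CQ+\tfrac12I(\nu^N|m^{\otimes N}),
\]
so $I(\nu^N|m^{\otimes N})\leqslant CQ$ for admissible laws. These three bounds concern only the original system.

Now let $j$ vary. Denote by $\omega$ any quantity, independent of $\nu^N$, that tends to $0$ when $N\to\infty$ and then $j\to\infty$. In the formula $-\log Z_N=\inf\F^N(\cdot|m)$ we may restrict to laws with $H\leqslant C$. So \eqref{eq:lipb} gives $\log Z_N\leqslant\log Z'_N+\omega$, and then $H_*\leqslant H_*'+\omega Q$. By \eqref{eq:lipc}, $I'\leqslant I+\omega Q$. Proposition~\ref{prop:defect} for the primed system therefore yields
\[
H_*\leqslant\frac I{2\Lambda_0}+\omega Q .
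\]
Since $Q\leqslant C(1+H_*+I)$, it follows that $H_*\leqslant(1+\omega)I/(2\Lambda_0)+\omega$. Lemma~\ref{lem:tight} gives $\liminf\lambda_N\geqslant\Lambda$ and $\liminf\lambda_N^\sym\geqslant\lambda$.
\end{proof}

\appendix

\section{Upper bounds}\label{app:upper}

We test the log-Sobolev inequality on product laws, as in \cite{DGPS} and \cite[Appendix~A]{Wang}. Let $\bm\nu$ be a family with $\I(\bm\nu)<\infty$ and $\F(\bm\nu)>0$. Let the $X^i$ be independent, with $X^i\sim\nu^j$ when $i\equiv j\pmod p$, and let $\nu^N$ be their joint law. Assumption~W gives
\[
|\nabla_1W_*(x,y)|\leqslant C(1+|y|),\qquad|W_*(x,y)|\leqslant C(1+|x|)(1+|y|).
\]
By independence, with a constant that depends on $\bm\nu$,
\begin{equation}\label{eq:lln}
\E\Bigl|\nabla_i\Bigl(\frac N2\la W_*,\mu_{\bm X}^{\otimes2}\ra\Bigr)-\la\nabla_1W_*(X^i,\cdot),\bar\nu\ra\Bigr|^2\leqslant\frac CN .
\end{equation}
Similarly, $\E\la W_*,\mu_{\bm X}^{\otimes2}\ra\to\la W_*,\bar\nu^{\otimes2}\ra$. Therefore $I/N\to\I(\bm\nu)$ and $\F^N(\nu^N|m)/N\to\F(\bm\nu)$. Since $\log Z_N\geqslant-C$, we get $\limsup\lambda_N\leqslant\I(\bm\nu)/(2\F(\bm\nu))$, and hence $\limsup\lambda_N\leqslant\Lambda$. For $p=1$ the law $\nu^N$ is symmetric, which gives $\limsup\lambda^\sym_N\leqslant\lambda$.

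Next let $I(\nu|m)<\infty$, and take $\bm\nu=(\nu,m,\dots,m)$. The force $\la\nabla_1W_*(x,\cdot),\bar\nu\ra$ is $O(1/p)$ uniformly in $x$. As $p\to\infty$, we thus have $p\I(\bm\nu)\to I(\nu|m)$ and $p\F(\bm\nu)\to H(\nu|m)$. Hence $\Lambda\leqslant\rho$.

Finally, suppose that $\nu_1\ne\nu_2$ are minimizers and that $\lambda_N^\sym>0$. Since $\nu_k=\Pi[\nu_k]$, the estimate \eqref{eq:lln} applied to $\nu_k^{\otimes N}$ gives $I(\nu_k^{\otimes N}|m^N_*)\leqslant C$. Hence $H(\nu_k^{\otimes N}|m^N_*)\leqslant C/\lambda_N^\sym$. Choose a bounded $1$-Lipschitz function $\varphi$ with $\la\varphi,\nu_1\ra\ne\la\varphi,\nu_2\ra$. The function $\la\varphi,\mu_{\bm x}\ra$ is symmetric and $N^{-1/2}$-Lipschitz. Herbst's argument and the entropy inequality give
\[
\bigl|\la\varphi,\nu_k\ra-\E_{m^N_*}\la\varphi,\mu_{\bm X}\ra\bigr|^2\leqslant\frac{2H(\nu_k^{\otimes N}|m^N_*)}{N\lambda_N^\sym}\leqslant\frac C{N(\lambda_N^\sym)^2},\qquad k=1,2 .
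\]
Thus $\lambda_N^\sym\leqslant CN^{-1/2}$, which is Theorem~\ref{thm:main}(ii).

\begin{thebibliography}{99}\small

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276 (2019).

\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier. A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems. arXiv:2503.24372.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163 (1999).

\bibitem{BV} F.~Bolley and C.~Villani. Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005).

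\bibitem{Bolthausen} E.~Bolthausen. Laplace approximations for sums of independent random vectors. \emph{Probab. Theory Relat. Fields} 72 (1986).

\bibitem{CNZ} S.~Chewi, A.~Nitanda and M.~S.~Zhang. Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. arXiv:2409.10440.

\bibitem{CS} S.~Chewi and A.~J.~Stromme. The ballistic limit of the log-Sobolev constant equals the Polyak--\L ojasiewicz constant. arXiv:2411.11415.

\bibitem{DGPS} M.~G.~Delgadino, R.~S.~Gvalani, G.~A.~Pavliotis and S.~A.~Smith. Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions. \emph{Comm. Math. Phys.} 401 (2023). arXiv:2112.06304.

\bibitem{ELS} R.~Eldan, J.~Lehec and Y.~Shenfeld. Stability of the logarithmic Sobolev inequality via the F\"ollmer process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

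\bibitem{GLWZ} A.~Guillin, W.~Liu, L.~Wu and C.~Zhang. Uniform Poincar\'e and logarithmic Sobolev inequalities for mean field particle systems. \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963).

\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).

\bibitem{Malrieu} F.~Malrieu. Logarithmic Sobolev inequalities for some nonlinear PDE's. \emph{Stochastic Process. Appl.} 95 (2001).

\bibitem{Mon} P.~Monmarch\'e. Equivalence between $N$-particle log-Sobolev inequalities and non-linear \L ojasiewicz inequalities for a class of mean field systems. arXiv:2609.06574.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

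\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA}, 2012.

\bibitem{WangFlat} S.~Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. arXiv:2408.03283.

\bibitem{Wang} S.~Wang. Large-scale concentration and relaxation for mean-field Langevin particle systems. arXiv:2508.16428.

\bibitem{Weissler} F.~B.~Weissler. Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. \emph{J. Funct. Anal.} 37 (1980).

\end{thebibliography}

\end{document}
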